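\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\0}{\mathtt{0}}
\newcommand{\1}{\mathtt{1}}
\newcommand{\N}{\mathbb N}
\newcommand{\Hub}{\mathcal H}
\newcommand{\sm}{\setminus}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\diff}{\operatorname{diff}}

\title[Hubbard trees from binary expansions]{A short construction of Hubbard trees for all kneading sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ha{\ss}ler and Schleicher proved that every kneading sequence, of finite or infinite degree, determines a Hubbard tree. We give a short proof of their theorem. If each run of equal digits in a binary expansion is replaced by an equally long initial word of the kneading sequence, one obtains a curve of itineraries from the critical value to the critical point. The space of itineraries contains no loops, so the forward images of an arc within this curve form a tree. The statements about endpoints and compactness follow from one inclusion for images of arcs. Periodic kneading sequences are covered as well, and bifurcations need no separate treatment.
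\end{abstract}

\maketitle

\section{Introduction}

The Hubbard tree of a postcritically finite polynomial is the invariant tree spanned by its critical orbits \cite{DH}. For a unicritical polynomial, the itinerary of the critical value in this tree is the kneading sequence. Ha{\ss}ler and Schleicher \cite{HS} reversed this relation in full generality: every kneading sequence has a Hubbard tree, whether or not the critical orbit is finite, and whether or not the sequence occurs in complex dynamics. The degree may be infinite, which is the case of exponential maps. These trees are the basis of their work on core entropy \cite{HS2}.

We give a simpler proof of this result, \cite[Theorem~3.6]{HS}, together with the mapping properties in \cite[Theorem~3.18]{HS}. We obtain the same tree with the same topology. The further theory of branch points and plane embeddings in \cite{HS} is not revisited here.

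The original proof builds the arc between critical point and critical value by inserting precritical points one generation at a time, and then completes the resulting ordered set. For periodic sequences, it determines when gaps occur and fills in two kinds of Fatou intervals. The tree is then assembled by induction from finite trees, and the topologies that arise along the way have to be compared.

There are several earlier constructions in special cases. Bruin, Kaffl, and Schleicher \cite{BKS} treated periodic and preperiodic sequences of degree $2$, and Pfrang, Rothgang, and Schleicher \cite{PRS} found trees up to homotopy for postsingularly finite exponential maps. Penrose \cite{Penrose} modelled dendrite Julia sets by quotients of the shift; see also Bandt and Keller \cite{BK}. Closest to our setting is the work of Baldwin \cite{Baldwin1,Baldwin2}. He put a non-Hausdorff topology on the alphabet, which we use as well, and showed that the admissible itineraries form a dendrite whenever the kneading sequence is ``acceptable'' (see \cite[Section~2]{BR} for a summary). This condition excludes bifurcations.

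Our approach is to write down a curve that need not be injective, instead of constructing an arc. Let $\nu=\nu_1\nu_2\dots$ be a non-periodic kneading sequence. If the binary expansion of $t\in[0,1]$ consists of runs of equal digits of lengths $\ell_1,\ell_2,\dots$, we assign to $t$ the sequence
\[
\nu_1\dots\nu_{\ell_1}\;\nu_1\dots\nu_{\ell_2}\;\nu_1\dots\nu_{\ell_3}\;\dots\;.
\]
The two expansions of a dyadic number represent the same precritical point, so this is a continuous curve of itineraries. A simple closed curve of itineraries cannot exist, because the shift would be injective on it forever. Hence the curve contains a unique arc from the critical value to the critical point, and the forward images of this arc form a tree. For periodic $\nu$ we include the Fatou intervals in the ambient space from the start, and use the same formula on a Cantor set. The only result we quote is the textbook fact that path connected Hausdorff spaces are arcwise connected.

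Some of the ingredients have a history. The formula above is an explicit form of the subdivision argument by which connected self-similar sets are shown to be arcwise connected (Hata \cite{Hata}; see \cite[Theorem~1.6.2]{Kigami}), and the way we exclude loops is also standard for self-similar dendrites. Fatou intervals are due to \cite{HS}; their description in \cite[Lemma~4.1]{HS}, which is a consequence of the construction there, suggested our definition. The idea of considering a precritical point of least depth behind the critical value is taken from \cite[Lemma~3.9]{HS}.

In Section~\ref{Sec:path} we set up the ambient space and find the critical path. In Section~\ref{Sec:tree} we prove the main result, Theorem~\ref{Thm:main}, and then check that our tree is the one defined in \cite{HS}.

\section{Itineraries and the critical path}
\label{Sec:path}

An \emph{arc} is a space homeomorphic to $[0,1]$; its \emph{interior} is the arc without its two ends. As in \cite{HS}, a \emph{tree} is a countable union of arcs in which any two distinct points are the ends of exactly one arc, and an \emph{endpoint} of a tree is a point with connected complement. We use two facts from general topology.
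\begin{itemize}
\item[(T1)] In a path connected Hausdorff space, any two distinct points are joined by an arc \cite[Corollary~31.6]{Willard}.
\item[(T2)] In a Hausdorff space, the union of two different arcs with the same ends contains a simple closed curve. (Take a maximal open subarc of one that misses the other, and close it up along the other.)
\end{itemize}

\subsection{Kneading sequences and itineraries}

Fix a degree $d\in\{2,3,\dots,\infty\}$, a countable alphabet $A\ni\1$ with $d$ \emph{letters}, and one further symbol $\star$. Positions in sequences are numbered from $1$, the left shift is denoted by $\sigma$, and a bar indicates periodic repetition.

\begin{definition}[Kneading sequences and itineraries]
A \emph{kneading sequence} $\nu$ starts with $\1$ and is either a non-periodic sequence over $A$ (it may be strictly preperiodic), or a \emph{$\star$-periodic} sequence $\ovl{u\star}$ of period $p\ge2$, where $u$ is a word over $A$.

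Set $c_k:=\sigma^k(\star\nu)$. We call $c_0$ the \emph{critical point}, $c_1=\nu$ the \emph{critical value}, and the $c_k$ with $k\ge1$ \emph{postcritical}. For a finite word $w$ over $A$, possibly empty, the sequence $w\star\nu$ is \emph{precritical} of \emph{depth} $|w|+1$.

The set $X_\nu$ of \emph{itineraries} consists of the precritical points and of all sequences over $A$, except for the sequences $w\nu$ with $w$ non-empty when $\nu$ is non-periodic.
\end{definition}

Clearly $\sigma(X_\nu)\subset X_\nu$. For itineraries $x,y$, let $\diff(x,y)\le\infty$ be the first position at which they carry two different letters; thus $\star$ differs from nothing.

For non-periodic $\nu$, we give $X_\nu$ the topology generated by the sets $\{x: x_n=e\}$ with $n\ge 1$ and $e\in A$. A neighborhood basis at $x$ is formed by the sets
\[
U_k(x)=\{y\in X_\nu: y_n=x_n\text{ whenever $n<k$ and $x_n\in A$}\}\;,
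\]
so this is the topology used in \cite{HS}.

\begin{lemma}[Distinct itineraries differ]
\label{Lem:differ}
If $\nu$ is non-periodic, then $\diff(x,y)<\infty$ for all distinct $x,y\in X_\nu$. In particular, $X_\nu$ is Hausdorff.
\end{lemma}

\begin{proof}
Otherwise there is a position $n$ at which one sequence, say $x$, has a $\star$ and the other has a letter. Then $\sigma^nx=\nu\ne\sigma^ny$, while $\diff(\nu,\sigma^ny)=\infty$. So $\sigma^ny$ has a $\star$ at some position $m$. Shifting $m$ more times gives $\diff(\sigma^m\nu,\nu)=\infty$, which means that $\nu$ is periodic.
\end{proof}

\subsection{Fatou intervals}

Let $\nu=\ovl{u\star}$. In this case we allow entries that interpolate between $\star$ and the letters. Let $Y$ be the metric star made of the unit intervals $\{te:0\le t\le1\}$, one for each $e\in A$, glued at their common point $0e=\star$; we identify $1e$ with $e$. Fix a letter $a$, to be specified in Lemma~\ref{Lem:path}, and set
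\[
\nu^t:=\ovl{u\,(ta)}\in Y^\N\;,\qquad \omega:=\nu^1=\ovl{ua}\;.
\]

\begin{definition}[Fatou intervals and the ambient space]
If $\nu$ is $\star$-periodic, then for every finite word $w$ over $A$ and every $e\in A$ we have the \emph{Fatou interval}
\[
F(w,e):=\{\,w\,(te)\,\nu^t:0\le t\le1\,\}\;,
\]
an arc from $w\star\nu$ to $we\omega$. Let $K$ be the union of $X_\nu$ and all Fatou intervals, with the topology induced by the product $Y^\N$. Let $L:=F(u,a)=\{\nu^t:0\le t\le 1\}$; this arc joins $\nu$ to $\omega$.

If $\nu$ is non-periodic, there are no Fatou intervals, and we set $K:=X_\nu$, $\omega:=\nu$, and $L:=\{\nu\}$.
\end{definition}

In both cases $K$ is Hausdorff and $\sigma\colon K\to K$ is continuous, being the restriction of the shift on a product space. The shift maps $F(w,e)$ homeomorphically onto another Fatou interval, which is $L$ if $w$ is empty. The interiors of the Fatou intervals form a partition of $K\sm X_\nu$.

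For $e\in A$, the \emph{sector} $K_e$ consists of $c_0$ and all points with first entry $e$ or $te$. The sets $K_e\sm\{c_0\}$ are open and form a partition of $K\sm\{c_0\}$. Hence an arc with both ends in $K_e$ lies in $K_e$: otherwise it would meet $c_0$ twice. If $\nu$ is non-periodic, then $\sigma$ is injective on each sector. If $\nu$ is $\star$-periodic, this fails, and we use instead that
\begin{equation}
\label{Eq:once}
\text{each element of $Y\sm A$ is the first entry of exactly one point of $K$.}
\end{equation}

\begin{lemma}[No loops]
\label{Lem:loops}
The space $K$ contains no simple closed curve.
\end{lemma}

\begin{proof}
A simple closed curve $S\subset K$ stays connected when one point is removed. If $\nu$ is non-periodic, then $S$ therefore lies in one sector, so $\sigma(S)$ is again a simple closed curve. By induction every $\sigma^n(S)$ lies in one sector, contrary to Lemma~\ref{Lem:differ}.

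Let $\nu$ be $\star$-periodic. A connected subset of $Y$ with more than one point has a cut point outside $A$. So by \eqref{Eq:once} the first entry is constant on $S$, and $\sigma(S)$ is again a simple closed curve. By induction all entries are constant on $S$, which is absurd.
\end{proof}

\begin{lemma}[Arcs between itineraries]
\label{Lem:arcs}
The interior of each Fatou interval is open in $K$. If the ends $x,y$ of an arc $J\subset K$ are itineraries, then
\begin{enumerate}
\item\label{it:whole} $J$ contains every Fatou interval whose interior it meets;
\item\label{it:prec} $J$ contains a precritical point;
\item\label{it:accum} $J$ contains a Fatou interval ending at $x$, or a sequence of precritical points other than $x$ that converges to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In any point of $K$, all entries outside $A$ have the same parameter $t$. A point close to $w\,(te)\,\nu^t$, where $0<t<1$, has an entry $t'e$ at position $|w|+1$ with $t'$ close to $t$. Its earlier entries are close to the letters of $w$, so they cannot have parameter $t'$ and must equal these letters. Hence the interior of $F(w,e)$ is open. It follows that $J$ meets this open interval in a subset that is both open and closed, which gives \eqref{it:whole}.

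If $\nu$ is non-periodic, then the entry at position $\diff(x,y)$ changes along $J$ from one letter to another, so it takes the value $\star$ somewhere. If $\nu$ is $\star$-periodic, then $X_\nu$ is totally disconnected, so $J$ meets the interior of a Fatou interval and contains its precritical end. This gives \eqref{it:prec}.

If itineraries in $J\sm\{x\}$ accumulate at $x$, then so do precritical points, by \eqref{it:prec}. Otherwise an initial piece of $J\sm\{x\}$ avoids $X_\nu$. Being connected, it lies in the interior of a single Fatou interval, and \eqref{it:accum} follows from \eqref{it:whole}.
\end{proof}

\subsection{An explicit curve}

Let $s$ be a finite or infinite word in the binary digits $0,1$. Cut $s$ into maximal runs of equal digits, and replace each run of length $\ell\le\infty$ by the first $\ell$ letters of $\omega$. Call the result $W(s)$; for instance,
\[
W(000\,11\,0)=\omega_1\omega_2\omega_3\;\omega_1\omega_2\;\omega_1\;.
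\]
The first $n$ letters of $W(s)$ depend only on the first $n$ digits of $s$. We have $W(\ovl0)=\omega$, and for every finite binary word $v$ there are letters $e,f$ with
\begin{equation}
\label{Eq:dyadic}
W(v0\ovl1)=W(v)\,e\,\omega\;,\qquad W(v1\ovl0)=W(v)\,f\,\omega\;.
\end{equation}

\begin{lemma}[The critical path]
\label{Lem:path}
There is an arc $C\subset K$ from $c_1$ to $c_0$ that contains $L$, provided that the letter $a$ is suitably chosen in the $\star$-periodic case.
\end{lemma}

\begin{proof}
Let $\nu$ be non-periodic. For $x\in A^\N$ there is at most one $n\ge1$ with $\sigma^nx=\nu$; let $q(x)\in X_\nu$ be the sequence $x$ with $x_n$ replaced by $\star$ if there is such an $n$. The map $q$ is continuous on the product of discrete spaces $A^\N$, because the preimage of $\{y:y_n=e\}$ is the open set $\{x: x_n=e,\ \sigma^nx\ne\nu\}$. So $q\circ W$ is continuous on $\{0,1\}^\N$. By \eqref{Eq:dyadic}, it takes the same value $W(v)\star\nu$ on the two binary expansions of a dyadic number. It therefore descends to a continuous curve $\gamma\colon[0,1]\to K$ with $\gamma(0)=c_1$ and $\gamma(1/2)=c_0$. Now apply (T1) to its image.

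Let $\nu=\ovl{u\star}$. Denote by $I_v$ the closed interval with binary address $v$ in the construction of the middle thirds Cantor set, and by $G_v$ its closed middle third. At the point of the Cantor set with address $s$, let $\gamma$ have the value $W(s)$. At the two ends of $G_v$ this gives the points in \eqref{Eq:dyadic}. Join them by letting $\gamma$ run along $F(W(v),e)$ to $W(v)\star\nu$, which it reaches at the midpoint of $G_v$, and then along $F(W(v),f)$. The first $n$ entries of $\gamma$ are constant on each $I_v$ with $|v|=n$ and continuous on each $G_v$ with $|v|<n$. These finitely many closed intervals cover $[0,1]$, so $\gamma$ is continuous.

We have $\gamma(1/2)=c_0$, and $\gamma$ passes through $c_1=u\star\nu$ exactly at the midpoints of the $G_v$ with $W(v)=u$. Among the words $v$ with $W(v)=u$ that start with $0$, such as $0^{p-1}$, take the lexicographically last one. All runs in $v1$ are shorter than $p$. So neither $v$ nor the last letter of $W(v1)$ depends on $a$, and we choose $a$ to be this letter. Then $\gamma$ has the value $ua\omega=\omega$ at the right end of $G_v$, and it avoids $c_1$ from there until time $1/2$. By (T1) there is an arc from $\omega$ to $c_0$ that avoids $c_1$. By Lemma~\ref{Lem:arcs}\eqref{it:whole} it meets $L$ only in $\omega$, and we let $C$ be its union with $L$.
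\end{proof}

From now on, $a$ is the letter chosen in this proof. The arc $C$, which is unique by Lemma~\ref{Lem:loops} and (T2), is the \emph{critical path}.

\subsection{Some examples}

For $\nu=\1\ovl\0$, the curve $\gamma$ is injective on $[0,1/2]$ and parametrizes $C$. In general it makes detours: if $\nu$ is non-periodic and starts with $\1\1$, then $\gamma(1/4-t)=\gamma(1/4+t)$ for $0\le t\le1/8$. We never need to know where the detours are.

For the four $\star$-periodic examples in \cite[Section~2.4]{HS}, the rule in the proof of Lemma~\ref{Lem:path} gives the following values. They include three bifurcations, the last of which is not complex admissible.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\nu&\ovl{\1\0\star}&\ovl{\1\star}&\ovl{\1\0\1\star}&\ovl{\1\0\1\1\0\star}\\ \hline
v&00&0&001&00100\\
\omega=\ovl{W(v1)}&\ovl{\1\0\1}&\ovl{\1}&\ovl{\1\0}&\ovl{\1\0\1}
\end{array}
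\]

\section{The Hubbard tree}
\label{Sec:tree}

\subsection{Spanning the tree}

\begin{definition}[Hubbard tree]
The \emph{Hubbard tree} of $\nu$ is the subspace $\Hub:=\bigcup_{n\ge0}\sigma^n(C)$ of $K$.
\end{definition}

Thus $\Hub$ is the smallest forward invariant set that contains $C$. It is path connected, because $\sigma^n(C)$ connects $c_n$ to $c_{n+1}$. By (T1), (T2), and Lemma~\ref{Lem:loops}, any two distinct points $x,y\in\Hub$ are joined by a unique arc $[x,y]\subset\Hub$. We put $[x,x]=\{x\}$, and note that always $[x,y]\subset[x,z]\cup[z,y]$. Call a point \emph{inner} if it lies in the interior of some arc in $\Hub$.

\begin{lemma}[Image of an arc]
\label{Lem:image}
Every $y\in\Hub$ satisfies $\sigma[c_0,y]\subset C\cup[c_0,\sigma y]$.
\end{lemma}

\begin{proof}
If $\nu$ is non-periodic, then $[c_0,y]$ lies in one sector and is mapped injectively, so its image is $[c_1,\sigma y]\subset C\cup[c_0,\sigma y]$.

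Let $\nu$ be $\star$-periodic. By \eqref{Eq:once}, the first entry moves along $[c_0,y]$ monotonically from $\star$ towards some letter $e$, and it stays at $e$ if it gets there. So either $[c_0,y]\subset F(\emptyset,e)$, or
\begin{equation}
\label{Eq:split}
[c_0,y]=F(\emptyset,e)\cup[e\omega,y]\qquad\text{with}\qquad\sigma[e\omega,y]=[\omega,\sigma y]\;,
\end{equation}
where all points of $[e\omega,y]$ start with $e$. The claim follows since $\sigma(F(\emptyset,e))=L$ and $\omega\in L\subset C$.
\end{proof}

\begin{lemma}[Spanning sets]
\label{Lem:span}
We have $\Hub=\bigcup_{i\ge1}[c_0,c_i]$. If $c_k\in[c_0,z]$ for some $k\ge1$ and some precritical point $z\in\Hub$ of depth $m$, then
\begin{equation}
\label{Eq:finite}
\Hub=\bigcup_{i=1}^{k}[c_0,c_i]\;\cup\;\bigcup_{j=1}^{m}[c_0,\sigma^jz]\;.
\end{equation}
\end{lemma}

\begin{proof}
Both unions lie in $\Hub$ and contain $C$. Both are forward invariant by Lemma~\ref{Lem:image}; for the second one, use $\sigma[c_0,c_k]\subset\sigma[c_0,z]$ and $\sigma^mz=c_1$.
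\end{proof}

The point of \eqref{Eq:finite} is that the union is finite, and that $[c_0,z]$ itself is not needed in it.

\begin{lemma}[Inner postcritical points]
\label{Lem:inner}
If some postcritical point is inner, then $\Hub$ is a finite union of arcs. The critical value is never inner.
\end{lemma}

\begin{proof}
Say that $y$ lies \emph{behind} $x$ if $x\in[c_0,y]$ and $y\ne x$. Suppose that $c_k$ is in the interior of $[x,y]\subset[c_0,x]\cup[c_0,y]$. Then $x$ or $y$ lies behind $c_k$, and by Lemma~\ref{Lem:span} so does some postcritical point $c_l$. It follows that a precritical point $z$ lies behind $c_k$: take $z=c_l$ if $\nu$ is $\star$-periodic, and otherwise apply Lemma~\ref{Lem:arcs}\eqref{it:prec} to a subarc of $(c_k,c_l]$. Now \eqref{Eq:finite} gives the first claim.

If $k=1$, choose such a point $z$ of least depth $m$. By \eqref{Eq:finite}, we have $z\in[c_0,\sigma^jz]$ for some $j$ with $1\le j\le m$. Then $\sigma^jz$ also lies behind $c_1$. But this point either equals $c_1$ or is precritical of depth less than $m$, a contradiction.
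\end{proof}

\begin{lemma}[Injectivity on sectors]
\label{Lem:inj}
The shift is injective on each set $\Hub\cap K_e$. Hence $\sigma[x,y]=[\sigma x,\sigma y]$ whenever $x,y\in\Hub$ lie in a common sector.
\end{lemma}

\begin{proof}
Only the $\star$-periodic case needs an argument. The shift is injective on $F(\emptyset,e)$, with image $L$, and it is injective on the set of points that start with $e$. So it suffices to show that no $x\in\Hub$ starting with $e$ is mapped into $L\sm\{\omega\}$. Such a point would lie on some $[c_0,c_k]$ with $1\le k<p$. By \eqref{Eq:split}, the arc $[\omega,c_{k+1}]$ would meet $L\sm\{\omega\}$, so it would contain $c_1$ by Lemma~\ref{Lem:arcs}\eqref{it:whole}. Since $c_1\notin\{\omega,c_{k+1}\}$, this contradicts Lemma~\ref{Lem:inner}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[The Hubbard tree]
\label{Thm:main}
For every degree $d\le\infty$ and every kneading sequence $\nu$, the space $\Hub$ is a tree with the following properties.
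\begin{enumerate}
\item\label{it:ends}
The critical value is an endpoint, and every endpoint is postcritical. If the number $\kappa$ of endpoints is finite, then the endpoints are $c_1,\dots,c_\kappa$ and $\Hub$ is compact. Otherwise all postcritical points are endpoints.
\item\label{it:map}
The shift maps $\Hub$ continuously onto itself and is at most $d$-to-one. It is injective on every connected set that avoids $c_0$, and each point other than $c_0$ has a neighborhood that is mapped homeomorphically onto its image.
\item\label{it:diff}
If $x,y\in\Hub$ and $z\in[x,y]$ are itineraries, then $\diff(x,z)\ge\diff(x,y)$.
\item\label{it:dense}
Let $x\in\Hub$ be an itinerary and $B$ a component of $\Hub\sm\{x\}$. Then $B\cup\{x\}$ contains a Fatou interval ending at $x$, or precritical points in $B$ converge to $x$. So for non-periodic $\nu$, precritical points are dense in $\Hub$.
\item\label{it:exp}
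If $x\ne y$ are branch points or points of the critical orbit, then $c_0\in\sigma^n[x,y]$ for some $n\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We know that arcs in $\Hub$ exist and are unique, and $\Hub$ is a countable union of arcs by Lemma~\ref{Lem:span}. So it is a tree. If $\nu$ is $\star$-periodic, then $\Hub$ is the union of finitely many arcs $[c_0,c_i]$, each of which meets the union of the previous ones in an initial segment, so $\Hub$ is a finite tree in the usual sense.

\eqref{it:diff} If $\diff(x,y)>1$, then $x$ and $y$ lie in a common sector. This sector contains $z$, so $\diff(x,z)>1$, and $\sigma z\in[\sigma x,\sigma y]$ by Lemma~\ref{Lem:inj}. The claim follows by repeating this step.

\eqref{it:ends} We first show that the endpoints are the points that are not inner. For this it suffices that the arc components of $\Hub\sm\{x\}$ are open for every $x$. This is clear in a finite tree. If $\nu$ is non-periodic and $y\ne x$, then
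\[
\{y'\in\Hub:\diff(y,y')>\diff(y,x)\}
\]
is a neighborhood of $y$ by Lemma~\ref{Lem:differ}. It omits $x$, and by \eqref{it:diff} it contains the arc from $y$ to any of its points, as required.

So $c_1$ is an endpoint by Lemma~\ref{Lem:inner}, and all endpoints lie on the critical orbit by Lemma~\ref{Lem:span}. If $\nu$ is $\star$-periodic, then $c_0=c_p$ is postcritical. Otherwise $\nu_k\ne\1$ for some $k$, so $c_0$ is in the interior of $[c_1,c_k]$. If $c_k\ne c_0$ is inner, then so is $c_{k+1}$, by Lemma~\ref{Lem:inj}. Hence the endpoints form an initial segment of the list $c_1,c_2,\dots$, which we stop at $c_p$ in the $\star$-periodic case. If there are finitely many endpoints, then the critical orbit is finite or contains an inner postcritical point. By Lemma~\ref{Lem:span} or Lemma~\ref{Lem:inner}, respectively, $\Hub$ is then a finite union of arcs, hence compact.

\eqref{it:map} Continuity is inherited from $K$. The path connected set $\sigma(\Hub)$ contains all postcritical points, hence also $c_0$, as we just saw. So it contains every $[c_0,c_i]$ and equals $\Hub$. There are $d$ sectors, and a connected set avoiding $c_0$ lies in one of them, so Lemma~\ref{Lem:inj} gives the bound on preimages and the injectivity. Finally, $\sigma$ maps each of the open sets $\Hub\cap K_e\sm\{c_0\}$ homeomorphically onto its image. Indeed, for non-periodic $\nu$ the inverse is $y\mapsto ey$, and for $\star$-periodic $\nu$ the set $\Hub\cap K_e$ is compact.

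\eqref{it:dense} A point $y\in B$ lies on some $[c_0,c_i]$, and one of $[y,c_0]$ and $[y,c_i]$ avoids $x$. So $B$ contains a point $c_k$ with $k\ge0$, and with it $(x,c_k]$. Apply Lemma~\ref{Lem:arcs}\eqref{it:accum} to $[x,c_k]$.

\eqref{it:exp} Interiors of Fatou intervals are open in $K$, so they contain no branch points. Hence $x$ and $y$ are itineraries, and Lemma~\ref{Lem:arcs}\eqref{it:prec} applies.
\end{proof}

\subsection{Agreement with the recursive construction}

We recall how the critical path is defined in \cite[Section~2]{HS}. Starting with the ordered pair $c_0\prec c_1$, one inserts between any two neighbors $x,y$ with $k=\diff(x,y)<\infty$ the precritical point of depth $k$ whose first $k-1$ entries differ from neither $x$ nor $y$. Repeating this yields an ordered set $P_\infty$, to which the limiting itineraries are added. If $\nu$ is $\star$-periodic, a point of $P_\infty$ is joined to an adjacent limit by one Fatou interval. Two adjacent points of $P_\infty$ are joined by two Fatou intervals, which meet at the sequence over $A$ that differs from neither point. The shift is extended to Fatou intervals by homeomorphisms that are left unspecified, and the tree is the union of the forward images of the critical path.

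\begin{proposition}[The two constructions agree]
The arc $C$ is the critical path of \cite{HS}, and $\Hub$ is the Hubbard tree of \cite{HS}, with the same topology.
\end{proposition}

\begin{proof}
Let $x\ne y$ be itineraries in $\Hub$ and $k=\diff(x,y)$. By Lemma~\ref{Lem:inj}, $\sigma^j$ maps $[x,y]$ homeomorphically onto $[\sigma^jx,\sigma^jy]$ for all $j<k$. In particular, $x$ and $y$ have no $\star$ at a common position before $k$. The interior of $[\sigma^jx,\sigma^jy]$ contains $c_0$ if $j=k-1$, but not if $j<k-1$, because $c_1$ is not inner. So if $k=\infty$, then $(x,y)$ contains no precritical point. If $k<\infty$, it contains exactly one of depth at most $k$. This point has depth $k$, and by Theorem~\ref{Thm:main}\eqref{it:diff} it is the point that the recursion inserts. By induction, $P_\infty$ consists of $c_1$ and all precritical points on $C$, in their order along $C$.

For non-periodic $\nu$, this set is dense in $C$, so adding its limits gives $C$. For $\star$-periodic $\nu$, precritical points are isolated in $X_\nu$. By Lemma~\ref{Lem:arcs}\eqref{it:accum}, each point of $P_\infty$ is therefore flanked in $C$ by Fatou intervals, and every other itinerary on $C$ is a limit of $P_\infty$ or the common end of two Fatou intervals. Since each Fatou interval in $C$ has one end in $P_\infty$, these are exactly the intervals described above.

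Thus the critical paths agree as ordered sets, and so do the unions of their images. For non-periodic $\nu$, both trees carry the subspace topology of $X_\nu$. For $\star$-periodic $\nu$, the tree in \cite{HS} carries the quotient topology from the finitely many maps $\sigma^k\colon C\to\Hub$ with $k<p$. This is our topology, because $C$ is compact and $K$ is Hausdorff.
\end{proof}

Any other choice of the homeomorphisms on Fatou intervals amounts to precomposing $\sigma$ with a homeomorphism of $\Hub$ that fixes all itineraries and preserves each Fatou interval. This affects none of the statements in Theorem~\ref{Thm:main}.

\end{document}
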